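\documentclass[preprint,amsmath]{revtex4-1}
\begin{document}

\title{Exact probability of one-photon pair production on the expanding de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the first-order problem of scalar pair production by one photon on the expanding de Sitter spacetime, for every mass at which the amplitude exists. The amplitude is the sum of the Euclidean propagator, evaluated at the opening angle of the pair, and the amplitude for creating a photon and a pair from the vacuum. We obtain the total probability in closed form, including the constants that accompany its collinear and ultraviolet divergences. In the flat limit the probability falls as $e^{-2\chi m/\omega}$ at opening angle $\chi$. The unsuppressed forward peak is the virtual pair cloud of the photon, and its integral gives the wave-function renormalization at arbitrary curvature. For a photon emitted by a fixed smooth source there is no collinear divergence, and the pair probability below a fixed momentum is smaller than any power of $\omega/m$.
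\end{abstract}

\maketitle

\section{Introduction}

An expanding universe does not conserve energy, so it opens reactions that are closed in flat space. Gravitational particle creation \cite{Pa} is the best known case. For interacting fields, Audretsch and Spangehl \cite{AS} introduced added-up probabilities, which do not depend on how massive particles are defined at late times. First-order QED processes on de Sitter space (dS) were studied for fermions in ref.~\cite{CC} and for scalars in refs.~\cite{CB,Bl,BB}. Bros, Epstein and Moschella \cite{BEM} treated the decay of massive scalars through the K\"all\'en-Lehmann representation.

Blaga \cite{Bl} examined the conversion of a photon into a scalar pair. He expressed the amplitude through Gauss and Appell functions, and for large $\mu=m/\omega$ replaced the Appell function by 1. From three values of the opening angle $\chi$ he inferred a fall-off $e^{-\alpha(\chi)\mu}$ with $\alpha(0)=0$, and suggested that forward production could be significant today. The total probability diverges at small angles and at large momenta. Its evaluation and the meaning of both divergences were left open.

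Related progress has since come from loop calculations. Popov \cite{Po} found that the Debye mass vanishes in the Bunch-Davies vacuum. Sleight and Taronna \cite{ST} showed that the late-time electric field acquires an anomalous dimension. Bianchi, Ployet, Sleight and Taronna \cite{BPST} computed the one-loop photon two-point function and derived this exponent from its two-particle cut. Such cuts are products of gamma functions \cite{BEGMP,LPSS,BPST}. We take from these works the rotation to hyperbolic space, and we claim neither the exponent nor the cut as new.

Here we obtain the exact distribution (\ref{dP}), the total probability (\ref{Ptot}), the flat limit at all angles (\ref{flat}), and a bound (\ref{final}) for photons emitted at a finite time. To our knowledge these results are new. That a divergent ``decay'' probability can describe the dressing of a bare particle was stressed in other settings by Boyanovsky \cite{Bo} and by Hollowood and Shore \cite{HS}.

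Section II sets up the amplitude, section III contains the results and section IV summarizes them. The longer calculations are in the appendices. We set $\hbar=c=1$.

\section{Preliminaries}

The metric is $ds^2=(\omega\eta)^{-2}(d\eta^2-d\vec x^{\,2})$, where $\eta=e^{-\omega t}/\omega$ decreases from $\infty$, the past horizon, to $0$. For a minimally coupled charged scalar let $\nu^2=9/4-\mu^2$, and write $\nu=i\lambda$ when $\mu>3/2$. The Bunch-Davies modes are $(2\pi)^{-3/2}\omega\eta\,u_p(\eta)e^{i\vec p\cdot\vec x}$, with
\begin{equation}
u_p=e^{-i\pi/4}\sqrt{\eta/\pi}\,K_\nu(-ip\eta),\qquad
u_p''+\Big(p^2+\frac{1/4-\nu^2}{\eta^2}\Big)u_p=0. \label{modes}
\end{equation}
In the Coulomb gauge the photon modes are the flat ones, with time dependence $e^{ik\eta}$.

As in ref.~\cite{Bl}, particles are defined by these modes at all times. Up to a phase, the first-order amplitude is
\begin{equation}
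\mathcal A=\delta^3(\vec p+\vec p\,'-\vec k)\,\frac{2e\,\vec p\cdot\vec\varepsilon}{(2\pi)^{3/2}\sqrt{2k}}\,T(k),\qquad
T(\pm k)=\int_0^\infty d\eta\,u_p^*u_{p'}^*\,e^{\pm ik\eta}. \label{amp}
\end{equation}
A factor $e^{-\epsilon\eta}$ is understood, with $\epsilon\to0$ at fixed momenta. The integral $T(-k)$ describes the creation of a photon and a pair, a triplet, from the vacuum. Both integrals converge at $\eta=0$ when $|\mathrm{Re}\,\nu|<1$, that is for $\mu^2>5/4$. We assume this unless stated otherwise.

Averaged over polarizations, the probability per incoming photon is $P=\|T(k)\|^2$, where
\begin{equation}
\|T\|^2=\frac{e^2}{(2\pi)^3k}\int d^3p\;p_\perp^2\,|T|^2 \label{norm}
\end{equation}
and $p_\perp$ is the component of $\vec p$ orthogonal to $\vec k$. The probability per unit volume used in ref.~\cite{Bl} is smaller by $(2\pi)^3$.

\section{One-photon pair production}

\subsection{Transition probability: expression}

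Let $\theta,\theta'$ be the angles that $\vec p,\vec p\,'$ make with $\vec k$. Then $\chi=\theta+\theta'$ and $p/p'=\sin\theta'/\sin\theta\equiv e^r$. In Appendix \ref{A1} we show that
\begin{equation}
T(k)=-\frac{ik}{(pp')^{3/2}}\,(D+R),\qquad T(-k)=-\frac{ik}{(pp')^{3/2}}\,R, \label{split}
\end{equation}
with the real functions
\begin{align}
D(\chi)&=\tfrac14\,\Gamma(\tfrac32+\nu)\Gamma(\tfrac32-\nu)\;{}_2F_1\!\left(\tfrac32+\nu,\tfrac32-\nu;2;\cos^2\tfrac\chi2\right),\label{D}\\
R(r,\chi)&=\frac{1}{2\sin\pi\nu}\int_{|r|}^\infty\frac{\sinh\nu s\;ds}{(2\cosh s+2\cos\chi)^{3/2}}.\label{R}
\end{align}
The function $D/4\pi^2$ is the scalar propagator on the unit four-sphere at geodesic distance $\chi$. It is also one of the hypergeometric terms of ref.~\cite{Bl}. All the remaining terms there combine into $R$.

The momentum triangle gives $d^3p=2\pi(pp')^2d\theta\,d\theta'/k$, $p_\perp=pp'\sin\chi/k$ and $pp'\sin^2\chi=k^2\sin\theta\sin\theta'$. The exact distribution is therefore
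\begin{equation}
dP=\frac{e^2}{4\pi^2}\,(D+R)^2\sin\theta\sin\theta'\,d\theta\,d\theta',\qquad \theta,\theta'>0,\quad\theta+\theta'<\pi. \label{dP}
\end{equation}

The collinear singularity $D\simeq\chi^{-2}$ is absent from $R$. Indeed $|\nu^{-1}\sinh\nu s|\le\sinh s$ and $2\cosh r+2\cos\chi=k^2/pp'$, so that
\begin{equation}
|R|\le\frac{\nu}{2\sin\pi\nu}\frac{\sqrt{pp'}}{k}\le\frac{\nu}{4\sin\pi\nu\,\cos(\chi/2)}. \label{Rbound}
\end{equation}

\subsection{Transition probability: total}

We count the pairs with $\chi>\chi_0$ and $p+p'<Qk$. Define
\begin{gather}
\Psi=\psi(\tfrac32+\nu)+\psi(\tfrac32-\nu),\qquad \Psi_1=\psi(1+\nu)+\psi(1-\nu),\nonumber\\
a=\frac{e^2}{24\pi^2}\frac{\nu^2}{\sin^2\pi\nu},\qquad
\gamma=\frac{e^2}{24\pi}\frac{\nu(1-4\nu^2)}{\sin2\pi\nu},
\end{gather}
where $\psi$ is the digamma function, and let $\gamma_E$ be Euler's constant. The terms $D^2$, $2DR$ and $R^2$ of (\ref{dP}) are integrated in Appendices \ref{A2} and \ref{B2}. They give, respectively,
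\begin{align}
P_D&=\frac{e^2}{48\pi^2}\Big[\ln\frac{4}{\chi_0^2}-2\gamma_E+\frac83-\Psi-(1-4\nu^2)\Big(1-\frac\nu2\,\partial_\nu\Psi\Big)\Big],\label{PD}\\
P_{DR}&=\gamma\Big[\ln\frac Q2+\frac12-\gamma_E-\frac\Psi2\Big],\label{PDR}\\
P_R&=aQ-\frac\gamma2\Big[\ln\frac Q4+\frac54-\gamma_E-\frac{\Psi+\Psi_1}{4}\Big].\label{PR}
\end{align}
At fixed mass the errors are $O(\chi_0^2\ln^2\chi_0)+O(1/Q)$. The total probability is thus
\begin{equation}
P=P_D+aQ+\frac\gamma2\Big[\ln Q-\gamma_E-\frac14-\frac{3\Psi-\Psi_1}{4}\Big]. \label{Ptot}
\end{equation}

There is also a bound that holds for every $Q>1$. With $q=(p+p')/k$ and $\zeta=(p-p')/k\in[-1,1]$ we have
\begin{equation}
p_\perp^2\,d^3p=\frac{\pi k^5}{16}(q^2-\zeta^2)(q^2-1)(1-\zeta^2)\,dq\,d\zeta. \label{meas}
\end{equation}
The first inequality in (\ref{Rbound}) then gives
\begin{equation}
P_R\le\frac{3a}{4}\int_1^Qdq\int_{-1}^1d\zeta\,\frac{(q^2-1)(1-\zeta^2)}{q^2-\zeta^2}\le a\,(Q-1). \label{PRbound}
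\end{equation}

Two cases can be integrated directly and serve as checks. For $\nu=1/2$ we have $T(k)=-i/[2\sqrt{pp'}(p+p'-k)]$, which gives
\[
P=\frac{e^2}{96\pi^2}\Big[Q+2\ln\frac{2Q}{\chi_0^2}+\frac73\Big],
\]
in agreement with (\ref{Ptot}). For $\nu\to1$ the first inequality in (\ref{PRbound}) is saturated. Its integral gives $P_R/a=Q-3\pi^2/16+O(1/Q)$, in agreement with (\ref{PR}).

These formulas explain the ultraviolet divergence. The incoming photon can be absorbed, with probability $P$. It can also stimulate the emission of a triplet into its own mode, with probability $P_R$. The net loss of photons is
\begin{equation}
P-P_R=P_D+P_{DR},
\end{equation}
and the linear divergence cancels in it. A mode leaves the horizon at $\eta\sim1/p$, so $\ln Q$ counts the e-folds that follow the exit of the photon. The remaining term $\gamma\ln Q$ is then a steady loss of $\gamma$ per e-fold. By (\ref{sum}), $\gamma$ is the two-particle cut continued to the photon mass shell, the quantity that determines the anomalous dimension in ref.~\cite{BPST}.

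\subsection{Flat space limit and mean production angle}

Fix $\delta>0$. Appendix \ref{A2} shows that for $\mu\to\infty$, uniformly in $0<\chi\le\pi-\delta$,
\begin{equation}
D=\frac{\mu\sqrt\chi\,K_1(\mu\chi)}{\sin^{3/2}\chi}\,\big[1+O(1/\mu)\big]. \label{Dflat}
\end{equation}
By (\ref{Rbound}), $R/D$ is exponentially small in the same range. Hence
\begin{equation}
\frac{dP}{d^3p}=\frac{e^2}{(2\pi)^3kpp'}\,\frac{\mu^2\chi\,K_1^2(\mu\chi)}{\sin\chi}\,\big[1+O(1/\mu)\big]. \label{flat}
\end{equation}
At fixed angle the second fraction becomes $\pi\mu\,e^{-2\mu\chi}/(2\sin\chi)$. The exponent sought in ref.~\cite{Bl} is therefore
\begin{equation}
\alpha(\chi)=2\chi .
\end{equation}
The expressions given there for $\chi=\pi/2$ and $\chi\to0$ are special cases of (\ref{flat}).

The forward peak has width $1/\mu$. Inside it, with $x=p/k$,
\begin{equation}
dP\simeq\frac{e^2}{4\pi^2}\,x(1-x)\,dx\;\mu^2K_1^2(\mu\chi)\,\chi\,d\chi. \label{dipole}
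\end{equation}
By symmetry $\langle\theta\rangle=\langle\chi\rangle/2$. At fixed $\xi_0=\mu\chi_0$ and fixed $Q>1$, the mean production angle thus obeys
\begin{equation}
\lim_{\mu\to\infty}\mu\langle\theta\rangle=\frac{\int_{\xi_0}^\infty\xi^2K_1^2(\xi)\,d\xi}{2\int_{\xi_0}^\infty\xi K_1^2(\xi)\,d\xi}\simeq\frac{3\pi^2/32}{\ln(4/\xi_0^2)-2\gamma_E-1},
\end{equation}
where the last form holds for $\xi_0\ll1$. The mean angle decreases only as $\omega/m$, and it depends logarithmically on the collinear cut.

Expression (\ref{dipole}) is familiar from flat space. It is the scalar version of the squared light-front wave function of a real photon \cite{BKS,NZ}, for a pair with transverse separation $\chi/\omega$. This is the separation at which the two trajectories cross the past horizon, whose sections are spheres of radius $1/\omega$. It suggests that the peak arises because the initial photon lacks its virtual cloud. We now make this precise.

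\subsection{Photons emitted at a finite time}

Let the photon be emitted by a weak classical transverse current with wave vector $\vec k$. We take its time profile $j(\eta)$ to be smooth, with compact support in $(0,\infty)$. We divide by the amplitude for emitting a free photon, which amounts to setting $\int j\,e^{-ik\eta}d\eta=1$. The photon propagator is $e^{-ik|\eta-\eta_0|}/2k$, so $T(k)$ in (\ref{amp}) is replaced by
\begin{equation}
T_j=\int d\eta_0\,j(\eta_0)\int_0^\infty d\eta\;e^{-ik|\eta-\eta_0|}\,u_p^*u_{p'}^*.
\end{equation}
Let $\eta_<$ and $\eta_>$ be the smaller and the larger of $\eta,\eta_0$. The identity
\[
e^{-ik|\eta-\eta_0|}=e^{-ik(\eta+\eta_0)}+2i\sin(k\eta_<)\,e^{-ik\eta_>}
\]
gives
\begin{equation}
T_j=T(-k)+B_j,\qquad B_j=2i\int d\eta_0\,j(\eta_0)\int_0^\infty d\eta\,\sin(k\eta_<)\,e^{-ik\eta_>}u_p^*u_{p'}^*. \label{Tj}
\end{equation}

In Appendix \ref{B3} we find, with no cut in angle or momentum,
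\begin{equation}
\|B_j\|^2=2k\int_0^\infty d\sigma\,\rho(\sigma)\Big|\int j\,v_\sigma^*\,d\eta\Big|^2<\infty,\qquad
\rho(\sigma)=\frac{4e^2}{3\pi^5}\,\frac{\sigma\sinh\pi\sigma\,|m_{3/2+i\sigma}|^2}{(\sigma^2+1/4)^2}. \label{Bj}
\end{equation}
Here $v_\sigma$ is the mode $u_k$ with $\nu$ replaced by $i\sigma$, and $m_z$ is given in (\ref{mom}). By (\ref{PRbound}) and (\ref{Bj}), $T_j$ has no collinear divergence.

The same appendix bounds $B_j$. Let $Lj=-(\partial_\eta^2+k^2)(\eta^2j)$, and let $P_j$ be the probability of a pair with $p+p'<Qk$, at any angle. For $\mu\ge2$ and every integer $N\ge2$,
\begin{equation}
P_j\le\frac{e^2}{12\pi^2}\frac{\lambda^2\,(Q-1)}{\sinh^2\pi\lambda}+c_N\,e^2\mu^{4-4N}\Big(\int|L^Nj|\,d\eta\Big)^2, \label{final}
\end{equation}
where $c_N$ depends only on $N$. For a fixed source and fixed $Q$, the probability is smaller than any power of $\omega/m$.

Consider a source that oscillates as $e^{ik\eta}$ for about one Hubble time, while the photon has physical momentum $k_{\rm ph}\gg\omega$. Each factor $L$ is then of order $k_{\rm ph}/\omega$, so the expansion parameter in (\ref{final}) is $k_{\rm ph}\omega/m^2$. When this parameter is large, the source reaches the pair threshold and makes pairs in flat space as well.

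The role of $D$ now follows from (\ref{Tj}). The final pair amplitude is the pair component of the in-state plus $T(k)$. The source thus prepares an in-state with pair component
\[
T_j-T(k)=-[T(k)-T(-k)]+B_j .
\]
Up to $B_j$, every source prepares the same state: a bare photon together with a cloud that cancels the $D$ term of (\ref{split}). The squared norm of the cloud is $P_D$, so the wave-function renormalization of the photon is
\begin{equation}
Z=1-P_D+O(e^4).
\end{equation}
The collinear divergence is its usual ultraviolet logarithm, with short-distance cutoff $\chi_0/\omega$ and the scalar QED coefficient $e^2/48\pi^2$.

This identification can be tested. For large $\mu$, with $\mu\chi_0\ll1$, eq.~(\ref{PD}) gives
\begin{equation}
P_D=\frac{e^2}{48\pi^2}\Big[\ln\frac{4}{\mu^2\chi_0^2}-2\gamma_E-1+\frac{38}{15\mu^2}+O(\mu^{-4})\Big]. \label{PDlarge}
\end{equation}
On the other hand, the $1/m^2$ term of the Euclidean effective action is $e^2a_3/(16\pi^2m^2)$, added to $-F^2/4$. Here \cite{BDS}
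\[
360\,a_3=-5\mathcal RF^2+4\mathcal R_{\mu\nu}F^{\mu\alpha}F^\nu{}_\alpha-6\mathcal R_{\mu\nu\alpha\beta}F^{\mu\nu}F^{\alpha\beta}-2(\nabla\!\cdot\! F)^2-8(\nabla F)^2-12F\Box F .
\]
On dS we integrate by parts and drop $(\nabla\!\cdot\! F)^2$, which does not affect the residue. This leaves
\[
360\,a_3=(-60+12-12-16)\,\omega^2F^2 .
\]
It adds $(e^2/48\pi^2)(38/15\mu^2)$ to $Z^{-1}$, exactly as in (\ref{PDlarge}).

Since $D$ exists for all $m>0$, so does (\ref{PD}). For $\mu\to0$ it grows as $9e^2/(8\pi^2\mu^4)$, so first-order theory requires $\mu^4\gg e^2$.

\section{Conclusions}

We have computed the differential and total probabilities of one-photon scalar pair production on the expanding patch of dS, for all $m^2>5\omega^2/4$. The three divergences listed in ref.~\cite{Bl} now stand as follows.
\begin{description}
\item[a] The collinear divergence is the wave-function renormalization of the photon. It is absent for a photon emitted at a finite time, and so is the unsuppressed forward peak when the source stays well below threshold. The peak therefore does not signal photon absorption by the present expansion.
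\item[b] The linear ultraviolet divergence cancels between absorption and stimulated emission. The logarithm that remains is a loss per e-fold, of order $e^2\mu^3e^{-2\pi\mu}$ for heavy fields.
\item[c] The late-time divergence occurs only for $\mu^2\le5/4$, and only in the triplet term. We have not resolved it.
\end{description}
All results are of lowest order in $e$. They do not describe times so late that $aQ$ is of order one.

\appendix

\section{Mathematical Toolbox}

\subsection{Bessel functions}\label{A1}

We use the standard integrals \cite{GR}
\begin{gather}
\int_0^\infty K_0(wy)e^{ky}dy=\frac{\pi/2+\arcsin(k/w)}{\sqrt{w^2-k^2}},\qquad
\int_0^\infty\frac{\cosh\nu t\;dt}{\cosh t+\cosh s}=\frac{\pi\sinh\nu s}{\sin\pi\nu\,\sinh s},\label{std}\\
m_z\equiv\int_0^\infty y^zK_\nu^2(y)\,dy=\frac{2^{z-2}}{\Gamma(z+1)}\,\Gamma^2\big(\tfrac{z+1}2\big)\,\Gamma\big(\tfrac{z+1}2+\nu\big)\,\Gamma\big(\tfrac{z+1}2-\nu\big).\label{mom}
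\end{gather}
They hold for $|k|<w$, $|\mathrm{Re}\,\nu|<1$ and $\mathrm{Re}\,z+1>2|\mathrm{Re}\,\nu|$, respectively. In particular
\[
m_1=\frac{\pi\nu}{2\sin\pi\nu},\qquad m_2=\frac{\pi^2(1-4\nu^2)}{32\cos\pi\nu}.
\]
Multiplying two copies of $K_\nu(y)=\frac12\int e^{-y\cosh t+\nu t}dt$ gives the product formula
\begin{equation}
K_\nu(py)K_\nu(p'y)=\int_0^\infty dt\,\cosh\nu t\;K_0(wy),\qquad w^2=p^2+p'^2+2pp'\cosh t. \label{prod}
\end{equation}

Since $p+p'>k$, the contour in (\ref{amp}) can be rotated to $\eta=-iy$. This gives
\begin{equation}
T(\pm k)=-\frac i\pi J(\pm k),\qquad J(\pm k)=\int_0^\infty g(y)\,e^{\pm ky}dy,\qquad g(y)=yK_\nu(py)K_\nu(p'y).
\end{equation}
Put $b^2=k^2/pp'$ and $c^2=2\cosh t-2\cos\chi$, so that $w^2-k^2=pp'c^2$. Inserting (\ref{prod}) and using the $k$ derivative of the first integral in (\ref{std}), we find
\begin{equation}
pp'J(\pm k)=\int_0^\infty dt\,\cosh\nu t\,\Big[\frac1{c^2}\pm\frac b{c^3}\Big(\frac\pi2\pm\arctan\frac bc\Big)\Big].
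\end{equation}

The difference of the two signs is $\pi b\int_0^\infty c^{-3}\cosh\nu t\,dt$. We write $c^2=4(\cosh^2\frac t2-\cos^2\frac\chi2)$, expand in $\cos^2\frac\chi2$, and use
\[
\int_0^\infty\frac{\cosh2\nu t}{\cosh^{2n}t}\,dt=4^{n-1}\frac{\Gamma(n+\nu)\Gamma(n-\nu)}{\Gamma(2n)} .
\]
The result is the series of (\ref{D}), so the difference equals $\pi bD$.

For the lower sign the bracket equals $b\int_b^\infty d\beta\,\beta^{-2}(\beta^2+c^2)^{-1}$. We substitute $\beta^2=2\cosh s+2\cos\chi$ and integrate over $t$ with (\ref{std}). This gives $pp'J(-k)=\pi bR$, and (\ref{split}) follows.

\subsection{$_2F_1$ hypergeometric function}\label{A2}

The function $D$ is positive, decreasing and regular at $\chi=\pi$, and it obeys $D''+3\cot\chi\,D'=\mu^2D$. Put $M=1/4-\nu^2$ and $\ell=\ln(\chi^2/4)+2\gamma_E+\Psi$. The logarithmic expansion of $_2F_1$ at unit argument (ref.~\cite{AbS}, 15.3.12) gives
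\begin{equation}
D=\frac1{\chi^2}+\frac1{12}+\frac M4(\ell-1)+O(\chi^2\ln\chi), \label{small}
\end{equation}
and may be differentiated term by term.

We write $S=\sin\chi$ and $C=\cos\chi$. Integrating (\ref{dP}) at fixed $\chi$ gives
\[
P_D=\frac{e^2}{8\pi^2}\int_{\chi_0}^\pi(S-\chi C)\,D^2\,d\chi .
\]
The cut in $Q$ only affects $\pi-\chi=O(1/Q)$ and has been dropped. Define
\[
U=\chi S^3(D'^2-\mu^2D^2)+(3\chi S^2C-S^3)DD'-\tfrac32S(SC-\chi)D^2,\qquad V=S^3(D\dot D'-\dot DD'),
\]
where the dot is $\partial/\partial\mu^2$. The differential equation implies
\[
U'=\big[2\nu^2S^3-\tfrac32(S-\chi C)\big]D^2,\qquad V'=S^3D^2 .
\]
Both $U$ and $V$ vanish at $\chi=\pi$. For small $\chi$, (\ref{small}) gives
\[
U=\tfrac23-M(1+\ell),\qquad V=\tfrac12(\ell+M\dot\Psi),
\]
up to $O(\chi^2\ln^2\chi)$. Therefore, with $U$, $V$ and $\ell$ evaluated at $\chi_0$,
\[
\int_{\chi_0}^\pi(S-\chi C)D^2d\chi=\tfrac23U-\tfrac43\nu^2V=-\frac\ell6+\frac49-\frac23M(1+\nu^2\dot\Psi).
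\]
Since $\nu^2\dot\Psi=-\frac\nu2\partial_\nu\Psi$, this is (\ref{PD}).

For the flat limit, $f=S^{3/2}D$ obeys $f''=(\lambda^2+3/4S^2)f$, with $f=\chi^{-1/2}+o(1)$ at the origin and $f(\pi)=0$. The function $f_l=l\sqrt\chi\,K_1(l\chi)$ obeys $f_l''=(l^2+3/4\chi^2)f_l$ and has the same behaviour at the origin. Since $S<\chi$, the maximum principle gives $f\le f_\lambda$.

For a lower bound take $\chi_1=\pi-\delta/2$ and $l^2=\lambda^2+\frac34\sup_{\chi\le\chi_1}(S^{-2}-\chi^{-2})$. The same principle on $(0,\chi_1)$ gives
\[
f\ge l\sqrt\chi\,\Big[K_1(l\chi)-\frac{K_1(l\chi_1)}{I_1(l\chi_1)}\,I_1(l\chi)\Big].
\]
For $\chi\le\pi-\delta$ the second term is exponentially smaller than the first. Both $l$ and $\lambda$ equal $\mu+O(1/\mu)$, and the logarithmic derivative of $yK_1(y)$ lies between $-1$ and $0$. The two bounds thus yield (\ref{Dflat}).

\section{Added-up probability}

\subsection{A sum rule}

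Let $w_\tau(y)=\sqrt y\,K_\tau(ky)$ and $\mathcal K(y,y')=\int d^3p\;p_\perp^2\,g(y)g(y')$. For $|\mathrm{Re}\,\tau|\le1/2$ we show that
\begin{equation}
\int_0^\infty dy'\,\mathcal K(y,y')\,w_\tau(y')=\mathcal C(\tau)\,\frac{w_\tau(y)}{y^2},\qquad\mathcal C(\tau)=\frac{8\pi}3\,m_{3/2+\tau}\,m_{3/2-\tau}. \label{sum}
\end{equation}

We use (\ref{prod}) and the fact that the three-dimensional inverse Fourier transform of $K_0(ph)$ is $(h^2+x^2)^{-3/2}/4\pi$. They give
\[
\int\frac{d^3p}{(2\pi)^3}\,e^{i\vec p\cdot\vec x}\sqrt{yy'}\,K_\nu(py)K_\nu(py')=\frac{\Delta(X)}{4\pi yy'},\qquad
\Delta(X)=\int_0^\infty\frac{\cosh\nu t\;dt}{(2\cosh t+2X)^{3/2}}.
\]
Here $X=(y^2+y'^2+x^2)/2yy'$ is the hyperbolic cosine of the distance between $(y,\vec0)$ and $(y',\vec x)$ in the hyperbolic space $H^4$.

Put $\Phi(X)=\int_X^\infty\Delta'^2\,dX$. The convolution theorem and an integration by parts in $\vec x_\perp$ give
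\[
\mathcal K=\frac{\pi}{2(yy')^4}\int d^3x\,e^{-i\vec k\cdot\vec x}x_\perp^2\,\Delta'^2=\frac{\pi}{(yy')^3}\int d^3x\,e^{-i\vec k\cdot\vec x}\,\Phi(X).
\]
The left side of (\ref{sum}) is thus $\pi y^{-3}$ times the integral over $H^4$ of $\Phi\cdot y'w_\tau(y')e^{-i\vec k\cdot\vec x}$. It converges absolutely, because $w_\tau$ is bounded and $\Phi=O(X^{-4+2\nu_0})$ for any $\nu_0$ between $|\mathrm{Re}\,\nu|$ and $1$.

The factor multiplying $\Phi$ is an eigenfunction of the Laplacian on $H^4$, with eigenvalue $\tau^2-9/4$. The mean of an eigenfunction over a geodesic sphere is its value at the centre, times a function of the radius and the eigenvalue only. This is Selberg's principle \cite{Se}. It proves (\ref{sum}) with a constant that does not depend on $k$.

We evaluate the constant at $k=0$, with $y^{1/2-\tau}$ in place of $w_\tau$. There
\[
\mathcal K=\frac{8\pi}3\,yy'\int_0^\infty p^4K_\nu^2(py)K_\nu^2(py')\,dp ,
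\]
and two applications of (\ref{mom}) give $\mathcal C(\tau)$.

\subsection{The integrals $P_R$ and $P_{DR}$}\label{B2}

By (\ref{Rbound}), removing the cut $\chi_0$ changes these terms by $O(\chi_0^2)$. By scale invariance we set $k=1$. With $\kappa=e^2/8\pi^5$ we have $4\kappa\,\mathcal C(1/2)=\gamma$, and (\ref{sum}) at $\tau=1/2$ reads
\[
\kappa\int d^3p\,p_\perp^2\,g(y)J(-1)=\frac{\gamma}{4}\,\frac{e^{-y}}{y^2}.
\]
Let $J_z(\pm1)=\int y^zg(y)e^{\pm y}dy$. Integrating the last identity over $y$ gives
\begin{align*}
F_R(z)&\equiv\kappa\int d^3p\,p_\perp^2\,J_z(-1)J(-1)=\gamma\,2^{-1-z}\,\Gamma(z-1),&&\mathrm{Re}\,z>1,\\
F_{DR}(z)&\equiv2\kappa\int d^3p\,p_\perp^2\,[J_z(1)-J_z(-1)]J(-1)=-\gamma\,2^{-z}\,\Gamma(z-1),&&0<\mathrm{Re}\,z<1.
\end{align*}
The interchanges are allowed, since $|K_\nu|\le K_{|\mathrm{Re}\,\nu|}$ and the integrands are positive for real $\nu$ and $z$.

For large $q$, the function $g$ is even in $\zeta/q$, so
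\[
J_z(\pm1)=(2/q)^{2+z}\big[m_{1+z}\pm2m_{2+z}/q+O(q^{-2})\big].
\]
We integrate over $\zeta$ with (\ref{meas}). Each $F$ becomes $\int_1^\infty h_z(q)\,dq$, with $h_z=q^{-z}[A(z)+B(z)/q+O(q^{-2})]$ and
\begin{align*}
A_R&=2^z\,\frac\gamma8\,\frac{m_{1+z}}{m_2},& B_R&=-2^z\,\frac\gamma4\Big(\frac{m_{1+z}}{m_1}+\frac{m_{2+z}}{m_2}\Big),\\
A_{DR}&=0,& B_{DR}&=2^z\,\gamma\,\frac{m_{2+z}}{m_2}.
\end{align*}
The integral of the remainder is analytic near $z=0$ for $F_R$. For $F_{DR}$ it is continuous as $z\to0^+$, by dominated convergence with $y^z\le1+y^{1/2}$ near $q=1$. Subtracting the two displayed terms therefore gives
\[
\int_1^Qh_0\,dq=A(0)\,Q+B(0)\ln Q+\lim_{z\to0}\Big[F(z)-\frac{B(z)}z\Big]+O(1/Q).
\]

We have $A_R(0)=a$ and $2^{-z}\Gamma(z-1)=-1/z-1+\gamma_E+\ln2+O(z)$. From (\ref{mom}),
\[
l_1\equiv\partial_z\ln m_z|_{z=1}=\ln2-1+\tfrac12\Psi_1,\qquad l_2\equiv\partial_z\ln m_z|_{z=2}=\tfrac12-\ln2+\tfrac12\Psi .
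\]
The two limits are
\[
\tfrac\gamma2\big[2\ln2+\gamma_E-1+\tfrac12(l_1+l_2)\big]\quad\text{and}\quad\gamma\big[1-\gamma_E-2\ln2-l_2\big].
\]
They give (\ref{PR}) and (\ref{PDR}).

\subsection{The source term}\label{B3}

The Kontorovich-Lebedev transform \cite{Le} expands functions in $L^2(dy/y^2)$ in the $w_{i\sigma}$, with measure $d\Sigma=2\pi^{-2}\sigma\sinh\pi\sigma\,d\sigma$ on $\sigma>0$. By (\ref{sum}),
\[
y^2y'^2\,\mathcal K(y,y')=\int d\Sigma\;\mathcal C(i\sigma)\,w_{i\sigma}(y)\,w_{i\sigma}(y').
\]
Let $G$ be the operator with kernel $k^{-1}\sinh(ky_<)e^{-ky_>}$. It inverts $k^2-\partial_y^2$ on functions vanishing at $y=0$, so $G(w_{i\sigma}/y^2)=w_{i\sigma}/(\sigma^2+1/4)$. Hence
\begin{equation}
\int d^3p\;p_\perp^2\,(Gg)(y)\,(Gg)(y')=\int d\Sigma\;\frac{\mathcal C(i\sigma)\,w_{i\sigma}(y)\,w_{i\sigma}(y')}{(\sigma^2+1/4)^2}. \label{GG}
\end{equation}
Both sides are analytic for $\mathrm{Re}\,y,\mathrm{Re}\,y'>0$. Rotating the contour in (\ref{Tj}) gives
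\[
B_j=-\frac{2ik}\pi\int j(\eta)\,(Gg)(i\eta)\,d\eta,
\]
and $w_{i\sigma}(i\eta)=\sqrt\pi\,v_\sigma^*(\eta)$. Thus (\ref{Bj}) is the boundary value of (\ref{GG}). Two estimates justify this limit and prove (\ref{final}).

First, $v_\sigma''+\Omega^2v_\sigma=0$, with $\Omega$ decreasing in $\eta$. The quantity $|v_\sigma|^2+|v_\sigma'|^2/\Omega^2$ therefore increases to its limit $1/k$, and $|v_\sigma|^2\le1/k$. Integrating by parts with (\ref{modes}), we get
\begin{equation}
\Big|\int j\,v_\sigma^*\,d\eta\Big|\le\frac{k^{-1/2}}{(\sigma^2+1/4)^{N}}\int|L^Nj|\,d\eta. \label{ibp}
\end{equation}
By the Phragm\'en-Lindel\"of principle, $|w_{i\sigma}|^2\le\pi/k$ in the whole right half-plane. The same decay in $\sigma$ then holds uniformly as the rays of $y$ and $y'$ approach the imaginary axis. As $\rho$ is polynomially bounded, the boundary value exists in the norm (\ref{norm}).

Second, Stirling's formula applied to (\ref{mom}) gives, for $\nu=i\lambda$,
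\[
\rho(\sigma)\le c\,e^2(1+\sigma+\lambda)^3\,e^{-\pi\max(2\lambda-\sigma,\,0)},
\]
with an absolute constant $c$. We insert this and (\ref{ibp}) into (\ref{Bj}). The range $\sigma<\lambda$ is suppressed by $e^{-\pi\lambda}$, and the range $\sigma>\lambda$ contributes $O(\lambda^{4-4N})$. Finally $P_j\le2P_R+2\|B_j\|^2$, which together with (\ref{PRbound}) gives (\ref{final}).

\end{document}
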